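\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cone}{\mathcal{C}}

\begin{document}

\title{An Exact Limit on Radiative Quantum Efficiency in Disordered Alloys}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Calculations disagree on whether alloy disorder raises or lowers the radiative coefficient $B$ of a semiconductor, and none has established a limit on its efficiency. Here we derive such a limit for independent, nondegenerate carriers in the effective-mass approximation, at any temperature and disorder strength. The peak efficiency depends on $B$ and the Auger--Meitner coefficient $C$ only through $C/B^2$. For an arbitrary potential landscape, we bound this ratio from below in terms of a thermal localization contrast. For Gaussian or Poisson alloys whose solute attracts both carriers, we prove that $C/B^2$ always exceeds its virtual-crystal value, whichever way $B$ moves and however the Auger--Meitner rate depends on the total momentum. In the electron-hole-hole channel the ratio increases strictly with the coupling of the hole to the disorder. For a contact interaction the penalty is at least $e^{\gamma}$, with $\gamma$ in closed form, and slowly varying disorder attains this bound. For holes in In$_{0.22}$Ga$_{0.78}$N at room temperature, $e^{\gamma}$ is $1.4$--$4.6$ over the measured range of band offsets.
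\end{abstract}

\maketitle

\textit{Introduction---} A random alloy presents its electrons and holes with the same pattern of atoms, but the heavier carrier responds to that pattern more strongly. In InGaN, the result is a set of localized hole states beneath comparatively extended electron states. Whether this asymmetry limits light emission is a question about competing rates. With Shockley--Read--Hall (SRH), radiative, and Auger--Meitner rates $An$, $Bn^2$, and $Cn^3$, the peak internal quantum efficiency $\eta$ obeys
\begin{equation}
\eta^{-1}-1=2\sqrt{AC/B^2}.
\label{peak}
\end{equation}
A limit imposed by disorder must therefore be a statement about $C/B^2$.

The evidence so far is numerical or semi-empirical, and it is mixed. Tight-binding calculations find that alloy fluctuations lower $B$ \cite{Auf}. A semi-empirical model has them lower both $B$ and $C$ \cite{Karpov}, while effective-mass simulations of quantum wells find that they raise both, and $C$ by more \cite{Jones}. Bulk simulations find that $B$ falls as the hole potential is strengthened, but that $A$ can fall too \cite{Pant}. The net effect on efficiency was recently noted to await a quantitative model \cite{Optical}. Closest to this work, Apelian \textit{et al.} \cite{Apelian} computed band-edge matrix elements in 864-atom supercells from first principles. At $22\%$ In, the radiative strength fell by $46\%$, following the ratio of hole and electron participation ratios, while the bare Auger strength exceeded that of GaN by more than $10^5$. They proposed that this localization contrast is a fundamental limit on efficiency. Their quantities, however, involve a few $\Gamma$-point states at three compositions, and do not determine the thermal rates in Eq.~\eqref{peak}.

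In this work, we prove a quantitative form of that proposal within the envelope-function theory used in Refs.~\cite{Jones,Pant}. The results include all thermally occupied states, hold for unlimited system size, and involve no expansion in the disorder. We first bound $C/B^2$ for arbitrary potentials. We then show that in a random alloy it must exceed its virtual-crystal value, by a factor for which we give a sharp lower bound. Supporting proofs are in the Supplemental Information (SI).

\textit{Thermal Localization Contrast---} We consider independent, nondegenerate carriers $a=e,h$ in $d$ dimensions, with Hamiltonians $H_a=-\hbar^2\nabla^2/2m_a+V_a$. Let $K_a(\mathbf y,\mathbf y')>0$ be the kernel of $e^{-\beta H_a}$, where $\beta=1/k_BT$, and define $\tau_a=\hbar^2\beta/m_a$ and $M=m_e+m_h$. Up to fugacities that cancel below, the carrier densities are $n(\mathbf y)=K_e(\mathbf y,\mathbf y)$ and $p(\mathbf y)=K_h(\mathbf y,\mathbf y)$. An overbar denotes the average over $\mathbf y$, or over the ensemble for an infinite random alloy. Kernels under an overbar are evaluated at $(\mathbf y,\mathbf y+\mathbf r)$.

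The radiative golden rule is a Boltzmann sum of squared envelope overlaps $|\int\phi_c\phi_v|^2$. For the electron-hole-hole ($ehh$) process, the interaction in a wide-gap material is short ranged \cite{Jones}, and we take the hot carrier to be a plane wave. The amplitude is then proportional to $\int\phi_c\phi_v\phi_{v'}e^{-i\mathbf Q\cdot\mathbf y}$. Its square is weighted by an acceptance $\Lambda(\mathbf Q)=\Lambda(-\mathbf Q)\geq0$, which contains the Bloch matrix element and the final-state density, and in which thermal energies are neglected relative to the gap. Summing over states gives
\begin{align}
B&\propto\frac{1}{\bar n\,\bar p}\int d^dr\,\overline{K_eK_h}(\mathbf r),
\label{B}\\
C_{ehh}&\propto\frac{1}{\bar n\,\bar p^{\,2}}\int d^dr\,F(\mathbf r)\,\overline{K_eK_h^2}(\mathbf r),
\label{C}
\end{align}
where $F(\mathbf r)=\int d^dQ\,\Lambda(\mathbf Q)\cos(\mathbf Q\cdot\mathbf r)$. The $eeh$ process follows by exchanging the carriers.

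Two choices of $\Lambda$ are in common use. A \emph{zero-momentum} vertex, $F=1$, gives the triple overlaps of Ref.~\cite{Jones}. A \emph{contact} vertex, $F=\delta(\mathbf r)$, gives the local rate $np^2$ of device models \cite{Li}. Direct Auger--Meitner recombination corresponds to $\Lambda$ supported away from $Q=0$.

Our reference is the virtual crystal, which has constant $V_a$ and the same masses, dipole, and $\Lambda$. Its coefficients carry a superscript $0$. We define
\begin{equation}
b=\frac{B}{B^0},\quad c_h=\frac{C_{ehh}}{C^0_{ehh}},\quad c_e=\frac{C_{eeh}}{C^0_{eeh}},\quad \chi=\frac{c_e}{c_h},
\end{equation}
and call $\chi$ the thermal localization contrast. For a contact vertex, $\chi=\bar p\,\overline{n^2p}/(\bar n\,\overline{np^2})$. If the holes fill a volume uniformly inside a larger one filled uniformly by the electrons, $\chi$ is the ratio of these volumes. In that case it equals the ratio $\mathrm{PR}_{\rm VBM}/\mathrm{PR}_{\rm CBM}$ of Ref.~\cite{Apelian}.

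\textit{Radiative Recombination in Any Landscape---} We first make no statistical assumption. Let $V_e$ and $V_h$ be any continuous potentials that are periodic with a common supercell of any size. This includes substitutional alloys, clusters, and quantum wells with polarization fields. We find
\begin{equation}
b^2\leq\mathcal K\,c_e,\qquad\text{that is,}\qquad
\frac{c_h}{b^2}\geq\frac{1}{\mathcal K\chi},
\label{universal}
\end{equation}
where
\begin{equation}
\mathcal K=
\begin{cases}
\left[\dfrac{M^2}{m_h(m_h+2m_e)}\right]^{d/2}&\text{zero momentum},\\[3mm]
(2M/m_h)^d&\text{contact}.
\end{cases}
\end{equation}
For InGaN, with $m_e=0.2m_0$ and $m_h=1.8m_0$ \cite{Pant}, these constants are $1.015$ and $11$. With the zero-momentum vertex, no landscape can thus lower $C_{eeh}/B^2$ by more than $1.5\%$. With either vertex, $C_{ehh}/B^2$ grows without bound as $\chi\to0$.

The origin of Eq.~\eqref{universal} is that a potential can only shorten the average thermal coherence of a carrier (SI, Sec.~1):
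\begin{equation}
\overline{K_h}(\mathbf r)\leq\bar p\,e^{-r^2/2\tau_h}.
\label{domination}
\end{equation}
The Cauchy--Schwarz inequality with weight $K_h$ then gives
\begin{equation}
\overline{K_eK_h}(\mathbf r)\leq\left[\bar p\,e^{-r^2/2\tau_h}\,\overline{K_e^2K_h}(\mathbf r)\right]^{1/2}.
\label{master}
\end{equation}
We integrate over $\mathbf r$ in two ways. A second use of Cauchy--Schwarz gives
\begin{equation*}
\Big(\int\overline{K_eK_h}\Big)^2\leq(2\pi\tau_h)^{d/2}\,\bar p\int\overline{K_e^2K_h}.
\end{equation*}
Alternatively, $K_a(\mathbf y,\mathbf y')^2\leq K_a(\mathbf y,\mathbf y)K_a(\mathbf y',\mathbf y')$ because $e^{-\beta H_a}$ is a positive operator. Hence $\overline{K_e^2K_h}(\mathbf r)\leq\overline{n^2p}$, and
\begin{equation*}
\Big(\int\overline{K_eK_h}\Big)^2\leq(4\pi\tau_h)^{d}\,\bar p\;\overline{n^2p}.
\end{equation*}
In the virtual crystal $K_a\propto e^{-r^2/2\tau_a}$, so that $\int\overline{K_eK_h}=\bar n\bar p\,(2\pi\hbar^2\beta/M)^{d/2}$ and $\int\overline{K_e^2K_h}=\bar n^2\bar p\,[2\pi\hbar^2\beta/(m_h+2m_e)]^{d/2}$. Normalizing by these values yields the two cases of Eq.~\eqref{universal}.

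If the electron is unperturbed, Eqs.~\eqref{B} and \eqref{domination} give $b\leq1$ directly. For a contact vertex one then has $c_h/b^2\geq\overline{p^2}/\bar p^{\,2}$, the inverse participation ratio of the thermal hole density. In InGaN, however, the conduction-band offset is the larger one \cite{Pant}, so the electron potential cannot be dropped.

\textit{Auger--Meitner Recombination in Random Alloys---} We now keep both potentials and use their common origin. We write $V_a=-u_a*\zeta$, where $\zeta$ is the fluctuation of the solute density and $u_a$ is the well produced by one solute atom. We assume that $u_a$ is even and integrable, with an integrable Fourier transform $\hat u_a\geq0$. The solute thus attracts both carriers, as In does in GaN. The field $\zeta$ is spatially uncorrelated, with
\begin{equation}
\ln\overline{e^{\int L\zeta}}=\int d^dy\,\Phi(L(\mathbf y)),\qquad
\Phi(L)=\sum_{k\geq2}\frac{\kappa_k}{k!}L^k,
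\end{equation}
where $\Phi$ is entire, $\kappa_2>0$, and all $\kappa_k\geq0$. For solute fraction $x$ and volume $\Omega$ per cation, the Gaussian alloy has only $\kappa_2=x(1-x)/\Omega$. A dilute alloy of Poisson-distributed atoms, of any binding strength, has $\kappa_k=x/\Omega$ for all $k$.

Our main result is that, for every acceptance $\Lambda$ (a finite nonzero measure, or the contact limit), every temperature, and every disorder strength,
\begin{equation}
\frac{c_h}{b^2}\geq G_h,\qquad\frac{c_e}{b^2}\geq G_e.
\label{main}
\end{equation}
The factor $G_a$ is the free-particle average in Eq.~\eqref{G} below, and it exceeds one whenever $u_a\neq0$. Moreover, if $u_h\neq0$ is scaled to $\lambda u_h$ at fixed $u_e$, then $c_h/b^2$ is \emph{strictly increasing} in $\lambda>0$. For a contact vertex, $c_a\geq e^{\gamma_a}\max(1,b^2)$, where
\begin{equation}
\gamma_a=\beta^2\kappa_2\!\int\!\frac{d^dq}{(2\pi)^d}\,\hat u_a(\mathbf q)^2
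\left[\int_0^1\!ds\,e^{-\tau_aq^2s(1-s)/2}\right]^2\!.
\label{gamma}
\end{equation}

To derive these statements, we write each kernel as a Feynman--Kac integral and average over the disorder \cite{Edwards}. Path integrals of this form have been used for radiative rates in quantum dots \cite{Wimmer}. Each carrier follows a path $\mathbf X_a(s)=\bm\xi_a(s)+s\mathbf r$, with $0\leq s\leq1$. The $\bm\xi_a$ are independent Brownian bridges of variance $\tau_as(1-s)$ per component, and the displacement $\mathbf r$ is shared. For a set $P$ of carriers, the disorder average produces the weight $e^{S_P}$, with
\begin{gather}
S_P=\int d^dy\,\Phi\Big(\sum_{a\in P}L_a(\mathbf y)\Big),\\
L_a(\mathbf y)=\beta\int_0^1ds\,u_a(\mathbf X_a(s)-\mathbf y).\nonumber
\end{gather}
The free kernels make $\mathbf r$ Gaussian. Its variance per component is $\sigma_2=\hbar^2\beta/M$ in Eq.~\eqref{B}, and $\sigma_3=\hbar^2\beta/(m_e+2m_h)<\sigma_2$ in Eq.~\eqref{C}. Let $Z_P(\sigma)$ be the mean of $e^{S_P}$ over the bridges and over $\mathbf r$ with variance $\sigma$, and let $\E$ denote this free mean at $\sigma=\sigma_3$. Labeling the two holes $h$ and $h'$, we have
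\begin{equation}
b=\frac{Z_{eh}(\sigma_2)}{Z_e(0)Z_h(0)},\qquad
c_h=\frac{\E[Fe^{S_{ehh'}}]}{\E[F]\,Z_e(0)Z_h(0)^2}.
\label{bc}
\end{equation}
The contact vertex is included by setting $\sigma_3=0$ and $F=1$.

Let $\cone$ be the set of superpositions, with finite positive weight, of cosines of linear functionals of $(\mathbf r,\bm\xi_e,\bm\xi_h,\bm\xi_{h'})$. It is closed under sums, products, and exponentiation. It contains $F$ and every monomial in the expansion of $S_P$. Writing $\langle\cdot\rangle_W$ for the mean with weight $e^W$, Ginibre's inequality \cite{Ginibre,FP} gives three facts for $f,g,W\in\cone$ (SI, Sec.~2):
\begin{enumerate}
\item[(i)] $\E[f]\geq0$ and $\E[fg]\geq\E[f]\,\E[g]$.
\item[(ii)] $\langle f\rangle_W$ does not decrease when an element of $\cone$ is added to $W$.
\item[(iii)] For $\sigma'<\sigma$, the ratio $Z_P(\sigma')/Z_P(\sigma)$ is at least one, and does not decrease when an element of $\cone$ is added to $S_P$.
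\end{enumerate}

Equation~\eqref{bc} factorizes exactly as
\begin{align}
\frac{c_h}{b^2}={}&\frac{\langle F\rangle_{S_{ehh'}}}{\E[F]}
\times\frac{Z_{ehh'}(\sigma_3)Z_e(\sigma_3)}{Z_{eh}(\sigma_3)^2}\nonumber\\
&\times\left[\frac{Z_{eh}(\sigma_3)}{Z_{eh}(\sigma_2)}\right]^2
\times\frac{Z_e(0)}{Z_e(\sigma_3)}.
\label{factors}
\end{align}
The first factor describes the relaxation of momentum conservation, and the second describes two holes gathering in the same fluctuation. The last two describe the loss of spatial coherence, and both are at least one by (iii).

To bound the first two factors, we split $S_{ehh'}=W+Y$, with $W=S_{eh}+S_{eh'}-S_e$. Here $Y$ collects the monomials that contain both $L_h$ and $L_{h'}$, and $W$ collects the rest, so both belong to $\cone$. The lowest monomial in $Y$ is $U=\kappa_2\int L_hL_{h'}$, and $Y-U\in\cone$. By (i),
\begin{equation}
\E[Fe^{W+Y}]\geq\E[e^W]\,\E[Fe^Y]\geq\E[e^W]\,\E[Fe^U].
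\end{equation}
At fixed $\mathbf r$ and $\bm\xi_e$, the two holes are independent under the weight $e^W$. If $\mu$ is the mean of $e^{S_{eh}-S_e}$ over $\bm\xi_h$, then $\E[e^W]=\E[e^{S_e}\mu^2]$ and $Z_{eh}(\sigma_3)=\E[e^{S_e}\mu]$. Cauchy--Schwarz gives $\E[e^W]Z_e(\sigma_3)\geq Z_{eh}(\sigma_3)^2$. The product of the first two factors in Eq.~\eqref{factors} is therefore at least
\begin{equation}
G_h=\frac{\E[Fe^U]}{\E[F]}\geq\E[e^U]\geq e^{\E[U]}>1,
\label{G}
\end{equation}
where we used (i) and Jensen's inequality. This proves Eq.~\eqref{main} for holes, and exchanging the carriers proves it for electrons.

For the contact vertex, $\E[U]=\gamma_h$, and the same steps give $c_h\geq e^{\gamma_h}g^2$, where $g=Z_{eh}(0)/[Z_e(0)Z_h(0)]=\overline{np}/(\bar n\bar p)$. We have $g\geq b$ by (iii). We also have $g\geq1$ by (i), since $S_{eh}-S_e-S_h\in\cone$. Hence $c_h\geq e^{\gamma_h}\max(1,b^2)$.

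For the monotonicity, note that raising $\lambda$ adds an element of $\cone$ to every action that contains a hole. The first and third factors in Eq.~\eqref{factors} cannot decrease, by (ii) and (iii), and the fourth is constant. With $D_P=\lambda\partial_\lambda S_P\in\cone$, we have $D_{ehh'}=D_{eh}+D_{eh'}+\lambda\partial_\lambda Y$. Applying $\lambda\partial_\lambda$ to the logarithm of the second factor gives
\begin{equation}
2\left[\langle D_{eh}\rangle_{S_{ehh'}}-\langle D_{eh}\rangle_{S_{eh}}\right]+\langle\lambda\partial_\lambda Y\rangle_{S_{ehh'}}.
\end{equation}
The bracket is nonnegative by (ii), since $S_{ehh'}-S_{eh}\in\cone$. The last term is at least $\E[\lambda\partial_\lambda Y]\geq2\E[U]>0$. This completes the proof.

The exponent $\gamma_a$ cannot be improved. Let the correlation length of Gaussian disorder diverge at fixed rms potentials $\Delta_a$, with $u_e\propto u_h$. Then $S_P\to\frac12\beta^2(\sum_{a\in P}\Delta_a)^2$ for every path, so that
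\begin{equation}
b\to e^{\beta^2\Delta_e\Delta_h},\qquad \frac{c_h}{b^2}\to e^{\beta^2\Delta_h^2}=e^{\gamma_h}.
\end{equation}
The bound is thus attained at every disorder strength. This limit also has $b>1$, whereas an unperturbed electron gives $b\leq1$. Both signs reported for the change in $B$ \cite{Auf,Jones,Pant} can occur, while the change in $C/B^2$ has only one sign.

Much larger factors arise when the virtual-crystal process is nearly forbidden. If $\Lambda$ is supported at $|\mathbf Q|\geq Q_g>0$, then at low temperature (SI, Sec.~3)
\begin{equation}
G_h\geq\text{const}\times T^{d/2}\exp\!\left[\frac{\hbar^2Q_g^2}{2(m_e+2m_h)k_BT}\right].
\label{activated}
\end{equation}
This is a nonperturbative bound for alloy-assisted recombination \cite{Kioupakis}, and a thermal counterpart of the large enhancement in Ref.~\cite{Apelian}. It diverges as $T\to0$ because the reference rate is activated.

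\textit{Ceiling on the Quantum Efficiency---} Let $w_e$ and $w_h=1-w_e$ be the fractions of $C^0$ carried by the $eeh$ and $ehh$ channels, and let $\eta_0$ be the peak efficiency of the virtual crystal. At fixed $A$, Eqs.~\eqref{peak} and \eqref{main} give
\begin{equation}
\eta^{-1}-1\geq(\eta_0^{-1}-1)\sqrt{w_eG_e+w_hG_h}.
\label{ceiling}
\end{equation}
The random alloy is therefore strictly less efficient than its virtual crystal.

To estimate the size of the effect, we take a contact vertex and a Gaussian alloy in $d=3$, with $\hat u_a=v_a\Omega e^{-q^2\ell^2/2}$. Here $v_a$ is the band offset and $\ell$ is the width of the atomic well. Equation~\eqref{gamma} becomes (SI, Sec.~4)
\begin{equation}
\gamma_a=\frac{2x(1-x)\Omega\beta^2v_a^2}{\pi^{3/2}\tau_a\sqrt{\tau_a+4\ell^2}}
\arctan\frac{\tau_a}{4\ell\sqrt{\tau_a+4\ell^2}}.
\label{closed}
\end{equation}
For $\ell^2\ll\tau_a$, this tends to $x(1-x)\Omega v_a^2m_a^{3/2}/(\hbar^3\sqrt{\pi k_BT})$. The guaranteed penalty thus grows with composition up to $x=1/2$, and is large for heavy carriers with large offsets.

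\begin{table}[h]
\caption{Lower bound $e^{\gamma_a}$ on $c_a/b^2$ in In$_x$Ga$_{1-x}$N, from Eq.~\eqref{closed} with $T=300$~K, $\Omega=0.023$~nm$^3$, and an assumed width $\ell=0.1$~nm. Masses and offsets follow Ref.~\cite{Pant}, which quotes measured values of $v_h$ from $0.5$ to $1.1$~eV.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $x=13.5\%$ & $16\%$ & $22\%$\\ \hline
$ehh$, $v_h=0.5$ eV & 1.2 & 1.3 & 1.4\\
$ehh$, $v_h=0.8$ eV & 1.7 & 1.9 & 2.2\\
$ehh$, $v_h=1.1$ eV & 2.8 & 3.3 & 4.6\\
$eeh$, $v_e=2.3$ eV & 1.2 & 1.3 & 1.3\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table} evaluates the bound at the compositions of Ref.~\cite{Apelian}. Take $x=22\%$, $v_h=0.8$~eV, and $w_h=2/3$, as for the bulk coefficients used in Ref.~\cite{Jones}. A virtual crystal that peaks at $80\%$ then corresponds to an alloy that cannot exceed about $74\%$. Representative values for In$_{0.16}$Ga$_{0.84}$As ($m_h=0.5m_0$, $v_h=0.2$~eV, $\Omega=0.045$~nm$^3$) give only $\gamma_h\approx0.013$. This is in line with the absence of localization contrast reported for the arsenide \cite{Apelian}.

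Localization can also lower $A$ \cite{Pant}, and we can include this effect for a contact vertex. Uniformly distributed traps give a local SRH rate proportional to $np/(\theta_en+\theta_hp)$, where the weights $\theta_e+\theta_h=1$ are set by the capture coefficients. Scaling the densities to $\bar n=\bar p=1$, Cauchy--Schwarz gives
\begin{equation*}
g^2\leq\overline{\frac{np}{\theta_en+\theta_hp}}\;\;\overline{np(\theta_en+\theta_hp)}
=\frac{A}{A^0}(\theta_ec_e+\theta_hc_h).
\end{equation*}
Since $b\leq g$, we obtain
\begin{equation}
\eta^{-1}-1\geq(\eta_0^{-1}-1)\sqrt{\frac{w_e\chi+w_h}{\theta_e\chi+\theta_h}}.
\label{srh}
\end{equation}
The right-hand side is the value for the virtual crystal operated at the density ratio $n/p=\chi$. Disorder therefore never achieves more than an imbalance of carriers could achieve in the ordered crystal. It lowers the peak efficiency whenever $(w_h-\theta_h)(1-\chi)>0$, for instance with symmetric traps, dominant $ehh$ loss, and $\chi<1$.

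\textit{Conclusion---} We have shown that the limit proposed in Ref.~\cite{Apelian} holds as an exact inequality between thermal rates, and that it constrains $C/B^2$ rather than $B$. In any landscape, this ratio is bounded below through the localization contrast. In Gaussian and Poisson alloys it always exceeds the virtual-crystal value, and its $ehh$ part rises monotonically as the holes are bound more strongly. These statements assume one parabolic band per carrier and a short-range vertex, and they omit state filling and Coulomb correlations between the initial carriers. For the exact statistics of a binary lattice, whose higher cumulants change sign, we have proved Eq.~\eqref{universal} but not Eq.~\eqref{main}. Extending the sharp bound to that case and to interacting carriers remains open.

\section*{Supplemental Information}

\textit{1. Bound on thermal coherence---} We prove Eq.~\eqref{domination} and drop the carrier index. The Feynman--Kac formula gives
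\begin{equation*}
K(\mathbf y,\mathbf y+\mathbf r)=\frac{e^{-r^2/2\tau}}{(2\pi\tau)^{d/2}}\,
\E\,e^{-\beta\int_0^1V(\mathbf y+\bm\xi(s)+s\mathbf r)\,ds},
\end{equation*}
where $\E$ now averages over the bridge alone. Replace $s\mathbf r$ by $j\mathbf r/N$ for $(j-1)/N<s\leq j/N$. The right-hand side becomes $e^{-r^2/2\tau}$ times the diagonal element at $\mathbf y$ of $\prod_{j=1}^Ne^{-\beta H_j/N}$, where $H_j$ has the potential $V(\cdot+j\mathbf r/N)$.

Averaging over $\mathbf y$ gives the trace per unit volume, denoted $\mathrm{tr}$. H\"older's inequality, applied at each Bloch momentum and then to the momentum integral, yields
\begin{equation*}
\Big|\mathrm{tr}\prod_{j=1}^Ne^{-\beta H_j/N}\Big|\leq\prod_{j=1}^N\big(\mathrm{tr}\,e^{-\beta H_j}\big)^{1/N}=\mathrm{tr}\,e^{-\beta H}.
\end{equation*}
The last step holds because each $H_j$ is a translate of $H$. Since $V$ is bounded and continuous, the limit $N\to\infty$ gives Eq.~\eqref{domination} by dominated convergence. The argument is of the Gaussian-domination type \cite{DLS}, applied to displaced paths \cite{Lin}. The corresponding bound on the momentum variance appears in Ref.~\cite{Zhu}.

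\textit{2. Correlation inequalities---} In Fourier space, the monomial $\int d^dy\,L_{a_1}\cdots L_{a_k}$ equals
\begin{equation*}
\beta^k\!\int\! d^ks\!\int\prod_{i<k}\frac{d^dq_i}{(2\pi)^d}\prod_{i\leq k}\hat u_{a_i}(\mathbf q_i)\,
\cos\Big(\sum_{i\leq k}\mathbf q_i\cdot\mathbf X_{a_i}(s_i)\Big),
\end{equation*}
with $\mathbf q_k=-\sum_{i<k}\mathbf q_i$. The weights are nonnegative. Their total in $S_P$ is the value at $\mathbf X_a=0$, namely $\int\Phi(\beta\sum_{a\in P}u_a)$. This is finite because $u_a$ is bounded and integrable. Hence $S_P\in\cone$, and all averages in the main text are finite.

We next recall Ginibre's argument \cite{Ginibre}, in the Gaussian form of Fr\"ohlich and Park \cite{FP}. Related inequalities for Schr\"odinger operators are given in Ref.~\cite{Miyao}. Let $z,z'$ be independent copies of $(\mathbf r,\bm\xi_e,\bm\xi_h,\bm\xi_{h'})$. Since these are centered Gaussians, $z_\pm=(z\pm z')/2$ are independent and identically distributed. For any linear functional $l$,
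\begin{align*}
\cos l(z)+\cos l(z')&=2\cos l(z_+)\cos l(z_-),\\
\cos l(z)-\cos l(z')&=-2\sin l(z_+)\sin l(z_-).
\end{align*}
For $f,g,W\in\cone$, expanding the exponential shows that
\begin{equation*}
[f(z)-f(z')]\,[g(z)-g(z')]\,e^{W(z)+W(z')}
\end{equation*}
is a positive superposition of products $\psi(z_+)\psi(z_-)$ with real $\psi$. The mean of each such product is a square. The mean of the whole expression is $2(\E e^W)^2$ times the covariance of $f$ and $g$ under the weight $e^W$, so
\begin{equation}
\langle fg\rangle_W\geq\langle f\rangle_W\langle g\rangle_W.
\label{ginibre}
\end{equation}
Fact (i) is the case $W=0$, together with $\E\cos l=e^{-\E l^2/2}>0$. Fact (ii) is Eq.~\eqref{ginibre} with $g=e^{W'}$, $W'\in\cone$. For (iii), the ratio of the Gaussian densities of $\mathbf r$ with variances $\sigma'<\sigma$ is a decaying Gaussian $f\in\cone$, whose free mean at variance $\sigma$ is one. Then $Z_P(\sigma')/Z_P(\sigma)=\langle f\rangle_{S_P}$, and (ii) applies. The case $\sigma'=0$ follows by continuity.

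\textit{3. Direct Auger--Meitner recombination---} Assume that $\Lambda$ is independent of temperature and supported in $Q_g\leq|\mathbf Q|\leq Q_1$, and that $\hat u_h>0$. By (i), $G_h\geq\E[FU]/\E[F]$. The denominator obeys
\begin{equation*}
\E[F]=\int d^dQ\,\Lambda\,e^{-\sigma_3Q^2/2}\leq e^{-\sigma_3Q_g^2/2}\int d^dQ\,\Lambda.
\end{equation*}
The numerator is the Gaussian average
\begin{multline*}
\E[FU]=\beta^2\kappa_2\int d^dQ\,\Lambda(\mathbf Q)\int\frac{d^dq}{(2\pi)^d}\,\hat u_h(\mathbf q)^2\int_0^1\!\!\int_0^1ds\,dt\\
\times e^{-\tau_hq^2[s(1-s)+t(1-t)]/2}\,e^{-\sigma_3|\mathbf Q-(t-s)\mathbf q|^2/2}.
\end{multline*}
Restrict the positive integrand to $s,\,1-t\leq1/(\tau_hQ_1^2)$ and $|\mathbf Q-(t-s)\mathbf q|\leq\sigma_3^{-1/2}$. For large $\beta$, $\mathbf q$ then stays in a fixed bounded set, and $\hat u_h$ and both exponentials are bounded below by positive constants. The restricted domain in $(s,t,\mathbf q)$ has volume at least a constant times $\beta^{-2-d/2}$. Hence $\E[FU]\geq\text{const}\times\beta^{-d/2}$, which gives Eq.~\eqref{activated}.

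\textit{4. Evaluation of the exponent---} For $\hat u_a=v_a\Omega e^{-q^2\ell^2/2}$ in three dimensions, the $\mathbf q$ integral in Eq.~\eqref{gamma} gives
\begin{equation*}
\gamma_a=\frac{x(1-x)\Omega\beta^2v_a^2}{(2\pi)^{3/2}}\int_0^1\!\!\int_0^1\!\frac{ds\,dt}{\{2\ell^2+\tau_a[s(1-s)+t(1-t)]\}^{3/2}}.
\end{equation*}
Substitute $\alpha=\sqrt{\tau_a}(s-\frac12)$ and $\alpha'=\sqrt{\tau_a}(t-\frac12)$, and set $D=2\ell^2+\tau_a/2$ and $R=\sqrt{\tau_a}/2$. Equation~\eqref{closed} follows from
\begin{equation*}
\int_0^R\!\!\int_0^R\!\frac{d\alpha\,d\alpha'}{(D-\alpha^2-\alpha'^2)^{3/2}}=\frac{1}{\sqrt D}\arctan\frac{R^2}{\sqrt{D(D-2R^2)}}.
\end{equation*}
For the parameters of Table~\ref{table}, $\tau_h=1.64$~nm$^2$ and $\tau_e=14.7$~nm$^2$. These give $\gamma_h=7.37\,x(1-x)(v_h/\mathrm{eV})^2$ and $\gamma_e=1.69\,x(1-x)$.

\end{document}
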